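\documentclass[reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\mf}[1]{{\mathfrak #1}}
\newcommand{\mb}[1]{{\mathbf #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}

\begin{document}

\title{Short proofs of the quenched scaling limits of trap models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $W$ be a finite measure of full support on the torus $\bb T^d$,
and consider the nearest-neighbor walk on $(\bb Z/N\bb Z)^d$ whose mean
holding time at a site is the $W$-mass of the corresponding cube of
side $1/N$. Jara, Landim and Teixeira found two scaling limits for this
model. In dimension $1$, the density of a system of independent walks
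converges to the solution of $\partial_t u=(1/2)(d/dW)(d/dx)u$. In
dimension $d\ge 2$, for atomic $W$, the walk observed on the deepest
traps converges to a $K$-process. We give short, self-contained proofs
of both results. The first no longer requires a hypothesis on the small
values of $W$, and the second comes with an explicit bound on the time
spent outside the deepest traps.
\end{abstract}

\keywords{Trap models, hydrodynamic limit, metastability, $K$-process,
Green function}

\maketitle

\section{Introduction}
\label{sec1}

Trap models are among the simplest Markov chains which display aging.
Each vertex of a graph is given a positive number, its depth. A
particle rests at a vertex for an exponential time whose mean is the
depth, and then moves to a neighbor chosen at random. When the depths
have heavy tails, a few vertices account for most of the elapsed time.

On $\bb Z$, Fontes, Isopi and Newman \cite{fin} showed that the
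rescaled walk converges to a diffusion with a purely atomic speed
measure. On $\bb Z^d$, $d\ge 2$, Ben Arous and \v{C}ern\'y \cite{bc}
obtained the fractional kinetics process. On a finite graph one can
wait until the deepest traps are visited. For the complete graph,
Fontes and Mathieu \cite{fm} identified the limit on this time scale
and called it the $K$-process.

Jara, Landim and Teixeira \cite{jlt} considered the discrete torus, with
depths obtained by discretizing a fixed measure $W$, and proved two
results. The first is the hydrodynamic limit of independent walks in
dimension $1$. Its proof goes through entropy bounds, a two blocks
estimate and an energy estimate. The second is the metastability of a
single walk in dimension $d\ge 2$, with a $K$-process as limit. Its
proof combines mixing and hitting time estimates with the potential
theory of \cite{bl}.

Both results have since been revisited. The same authors \cite{jlt2}
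obtained the $K$-process on a large class of graphs, again from mixing
and hitting estimates, together with a coupling. Chiarini, Floreani and
Sau \cite{cfs} derived the one-dimensional equation for an exclusion
process among heavy-tailed traps. They use duality to reduce the problem
to the scaling limit of one walk. Limits of the latter kind are
obtained from the convergence of local times; see \cite{stone, fin, chk}.

In this article we prove the two results of \cite{jlt} directly. Both
proofs start from the fact that the generator is the discrete Laplacian
divided by the depth.

In dimension $1$, the occupation variables remain independent Poisson
variables, so only their means matter. Once linearly interpolated, the
mean density is an \emph{exact} weak solution of the hydrodynamic
equation, with $W$ replaced by its discretization. The spectral theorem
for a finite matrix shows that these solutions are equicontinuous, and
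one passes to the limit. Neither the limiting diffusion nor an
invariance principle is needed.

In dimension $d\ge 2$, the Poisson equation of the trap model is solved
by convolution with the Green function of the torus, which does not
depend on $W$. At macroscopic distances this function is negligible
compared with its value at the origin. One choice of the right-hand
side in the Poisson equation then gives the jump rates between deep
traps, and another gives the time spent elsewhere. The cases $d=2$ and
$d\ge 3$ are treated together. No mixing time, hitting time or capacity
has to be estimated.

Several of the ideas involved are known. The preservation of product
Poisson measures is classical \cite[Chapter 1]{kl}. Continuity of the
solutions of such heat equations with respect to the measure was
studied, by another method, by Ehnes and Hambly \cite{eh}. The
uniqueness argument is that of Oleinik, which is also used in
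\cite{jlt}. Poisson equations were applied to metastability by Landim,
Rezakhanlou and Seo, in works reviewed in \cite{seo}; a resolvent
version is developed in \cite{lms, kiml}. In the present model the
equation can be solved explicitly. The matrix inversion in Proposition
\ref{rates} is a form of the principle that effective resistances
determine a network \cite{kig}, which was applied to the convergence of
traces in \cite{chk}. Finally, the approximation of the $K$-process by
finite chains is due to \cite{fm}; we include its proof.

\section{Notation and Results}
\label{sec2}

Throughout, $W$ is a finite measure on $\bb T^d=(\bb R/\bb Z)^d$ which
gives positive mass to every nonempty open set. For $N\ge 3$ and $x$ in
$\bb T^d_N=(\bb Z/N\bb Z)^d$, let $W^N_x>0$ be the mass of the cube
$\prod_{i}[x_i/N,(x_i+1)/N)$. Write $y\sim x$ if $x$ and $y$ are
neighbors. The generator $\mc L_N$ of the trap model is given by
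\begin{equation*}
(\mc L_Nf)(x)\;=\;\frac{(\mc D_Nf)(x)}{W^N_x}\;,\qquad
(\mc D_Nf)(x)\;=\;\frac 1{2d}\sum_{y\sim x}[f(y)-f(x)]\;.
\end{equation*}
It is reversible with respect to the weights $W^N_x$. Theorem numbers
in \cite{jlt} refer to the arXiv version of February 2009.

\subsection{Hydrodynamic limit in dimension $1$}

Fix $\gamma>0$ and a continuous function $u_0:\bb T\to\bb R_+$. At time
$0$, put at the sites $x\in\bb T_N$ independent Poisson numbers of
particles, with means $N^\gamma u_0(x/N)W^N_x$. The particles then move
independently, each with generator $N\mc L_N$. This is the diffusively
rescaled system of \cite{jlt}. Let $\eta_t(x)$ be the number of
particles at $x$ at time $t$. For a continuous function
$H:\bb T\to\bb R$, set
\begin{equation*}
\<\pi^N_t,H\>\;=\;\frac 1{N^\gamma}\sum_{x\in\bb T_N}H(x/N)\,\eta_t(x)\;.
\end{equation*}

We write $\<f,g\>_\mu=\int fg\,d\mu$, and we use $\<f,g\>$ and
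$\Vert f\Vert_2$ for the scalar product and the norm of $L^2(\bb T,dx)$.
Let $\mc H_1$ be the Sobolev space of functions on $\bb T$ with one
derivative in $L^2(\bb T,dx)$. It embeds continuously in $C(\bb T)$,
and its elements are always identified with their continuous versions.
Fix $T>0$. The hydrodynamic equation is
\begin{equation}
\label{pde}
\partial_tu\;=\;\frac 12\,\frac d{dW}\frac d{dx}\,u\;,\qquad
u(0,\cdot)\;=\;u_0\;.
\end{equation}

\begin{definition}
\label{def}
A weak solution of \eqref{pde} is a bounded measurable function $u$ on
$[0,T]\times\bb T$ which belongs to $L^2([0,T];\mc H_1)$ and satisfies
\begin{equation}
\label{weak}
\<G_0,u_0\>_W\;+\;\int_0^T\<\partial_tG_t,u_t\>_W\,dt
\;=\;\frac 12\int_0^T\<\partial_xG_t,\partial_xu_t\>\,dt
\end{equation}
for all smooth $G:[0,T]\times\bb T\to\bb R$ with $G_T=0$.
\end{definition}

This definition is insensitive to changes on a null set of times. A
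statement about a given time therefore refers to the continuous version
provided by the next theorem.

\begin{theorem}
\label{thm1}
Equation \eqref{pde} has a weak solution $u$ which is continuous on
$(0,T]\times\bb T$ and equal to $u_0$ at time $0$. Every weak solution
coincides with $u$ at almost all times. For every $0\le t\le T$ and
every continuous $H:\bb T\to\bb R$,
\begin{equation*}
\lim_{N\to\infty}\bb E\Big[\Big(\<\pi^N_t,H\>
-\int_{\bb T}H(x)\,u(t,x)\,W(dx)\Big)^2\Big]\;=\;0\;.
\end{equation*}
\end{theorem}

This contains \cite[Theorem 2.2]{jlt}. There the convergence is in
probability, and it is assumed that
$N^{-2-\gamma_0}\sum_x1/W^N_x\to0$ for some $0<\gamma_0\le\gamma$.

\subsection{Metastability in dimension $d\ge2$}

Suppose now that $d\ge2$ and that
\begin{equation*}
W\;=\;\sum_{i\ge1}\hat w_i\,\delta_{\hat x_i}\;,\qquad
\hat w_1\ge\hat w_2\ge\cdots>0\;,
\end{equation*}
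where the points $\hat x_i$ are distinct and dense in $\bb T^d$. Let
$R_M=\sum_{i>M}\hat w_i$, so that $R_M\downarrow0$. Denote by $v_d$ the
probability that the simple random walk on $\bb Z^d$ does not come back
to its initial position, and set
\begin{equation*}
(\theta_N,\kappa)\;=\;
\begin{cases}
(\log N\,,\,2/\pi) & \text{if } d=2\;,\\
(1\,,\,1/v_d) & \text{if } d\ge3\;.
\end{cases}
\end{equation*}
Let $X^N_t$ be the walk with generator $\theta_N\mc L_N$, and let
$\bb E^N_x$ be the expectation when it starts from $x$. The time it
spends in a set $B$ is denoted by
$\mc T^B_N(t)=\int_0^t\mb 1\{X^N_s\in B\}\,ds$. The \emph{trace} of
$X^N$ on $B$ is the Markov chain obtained by deleting the time spent
outside $B$. Its position at time $t$ is $X^N$ evaluated at
$\sup\{s:\mc T^B_N(s)\le t\}$.

List the sites as $x^N_1,x^N_2,\dots$ in decreasing order of $W^N_x$,
with ties broken in any way. For $M\le N^d$, let
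\begin{equation*}
A^N_M\;=\;\{x^N_1,\dots,x^N_M\}\;,\qquad
\Delta_{N,M}\;=\;\bb T^d_N\setminus A^N_M\;.
\end{equation*}
Denote by $X^{N,M}$ the trace of $X^N$ on $A^N_M$, with the site $x^N_i$
renamed $i$. Denote by $Z^M$ the chain on $\{1,\dots,M\}$ with generator
\begin{equation*}
(\mf L_Mf)(i)\;=\;\frac 1{\kappa M\hat w_i}\sum_{j=1}^M[f(j)-f(i)]\;.
\end{equation*}

\begin{theorem}
\label{thm2}
Fix $T>0$, $M\ge1$ and a common starting point $j\le M$. As
$N\uparrow\infty$, the law of $\{X^{N,M}_t:0\le t\le T\}$ converges in
total variation to the law of $\{Z^M_t:0\le t\le T\}$. Moreover, there
is a constant $C_d$, depending only on $d$, such that for all $N\ge3$
and all $M\le N^d$,
\begin{equation}
\label{outside}
\max_{x\in\bb T^d_N}\bb E^N_x\big[\mc T^{\Delta_{N,M}}_N(T)\big]
\;\le\;\Big(C_d+\frac T{W(\bb T^d)}\Big)\,R_M\;.
\end{equation}
\end{theorem}

This contains \cite[Theorem 2.3]{jlt} for $d\ge3$ and
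\cite[Theorem 2.4]{jlt} for $d=2$.

Endow $\overline{\bb N}=\{1,2,\dots,\infty\}$ with the metric
$|1/i-1/j|$, and $D([0,T],\overline{\bb N})$ with the Skorohod topology.
Let $Z^\infty$ be the $K$-process of \cite[Definition 3.1]{fm} with
parameters $\{\kappa\hat w_i:i\ge1\}$ and $c=0$. Its construction is
recalled in Subsection \ref{secK}.

\begin{theorem}
\label{thm3}
Fix $T>0$. There are integers $\ell^*_N\uparrow\infty$ with the
following property. If $\ell_N\le\ell^*_N$ and $\ell_N\uparrow\infty$,
then, for every starting point $j\in\bb N$, the process $X^{N,\ell_N}$
converges in distribution to $Z^\infty$ in $D([0,T],\overline{\bb N})$,
and
\begin{equation*}
\lim_{N\to\infty}\,\max_{x\in\bb T^d_N}
\bb E^N_x\big[\mc T^{\Delta_{N,\ell_N}}_N(T)\big]\;=\;0\;.
\end{equation*}
\end{theorem}

This contains \cite[Theorem 2.5]{jlt} and its two-dimensional analogue.

\subsection{Stable environments}

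Let $0<\alpha<1$ and $W=\sum_iw_i\delta_{x_i}$, where $\{(x_i,w_i)\}$ is
a Poisson process on $\bb T^d\times(0,\infty)$ with intensity
$\alpha w^{-1-\alpha}dx\,dw$. The variables $N^{d/\alpha}W^N_x$ are then
i.i.d.\ and $\alpha$-stable, and they are the depths of Bouchaud's trap
model. Almost surely $W$ is finite and its atoms are dense. The three
theorems therefore hold for almost every environment. The time scale
of Bouchaud's model is $N^{1+1/\alpha}$ if $d=1$, and
$N^{d/\alpha}\theta_N$ if $d\ge2$. In dimension $1$ every $\gamma>0$ is
allowed, whereas \cite{jlt} requires $\gamma>(1/\alpha)-1$.

\section{Proof of the hydrodynamic limit}
\label{sec3}

In this section $d=1$. A function $f$ on $\bb T_N$ is regarded as an
element of $\mc H_1$ by giving it the value $f(x)$ at $x/N$ and
interpolating linearly. Let $W^N=\sum_xW^N_x\delta_{x/N}$. This measure
is obtained from $W$ by moving mass over distances at most $1/N$, so
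$W^N\to W$ weakly.

\subsection{The mean density}

Let $p^N_t(x,y)$ be the transition probabilities associated to
$N\mc L_N$, and set
\begin{equation*}
u^N_t(x)\;=\;\sum_{y\in\bb T_N}p^N_t(x,y)\,u_0(y/N)\;.
\end{equation*}
Then $\partial_tu^N_t=N\mc L_Nu^N_t$ and
$0\le u^N_t\le\Vert u_0\Vert_\infty$.

\begin{lemma}
\label{poisson}
The variable $\<\pi^N_t,H\>$ has mean $\<H,u^N_t\>_{W^N}$ and variance
$N^{-\gamma}\<H^2,u^N_t\>_{W^N}$.
\end{lemma}

\begin{proof}
Let $m_x=N^\gamma u_0(x/N)W^N_x$. Since the particles are independent,
for $s_y\in[0,1]$,
\begin{equation*}
\bb E\Big[\prod_ys_y^{\eta_t(y)}\Big]
\;=\;\exp\Big\{\sum_{x,y}m_x\,p^N_t(x,y)\,(s_y-1)\Big\}\;.
\end{equation*}
By reversibility, $\sum_xm_x\,p^N_t(x,y)=N^\gamma W^N_yu^N_t(y)$. The
variables $\eta_t(y)$ are thus independent and Poisson with these means,
and the lemma follows.
\end{proof}

The derivative of an interpolated function $f$ is constant between
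consecutive sites. Hence, for every $H\in\mc H_1$, a summation by parts
gives
\begin{equation}
\label{parts}
\begin{split}
\<H,N\mc L_Nf\>_{W^N}
\;&=\;-\frac N2\sum_{x\in\bb T_N}
\Big[H\Big(\frac{x+1}N\Big)-H\Big(\frac xN\Big)\Big]\,[f(x+1)-f(x)]\\
&=\;-\frac 12\,\<\partial_xH,\partial_xf\>\;.
\end{split}
\end{equation}
Let $G$ be smooth with $G_T=0$. Integrating the time derivative of
$\<G_t,u^N_t\>_{W^N}$ and using \eqref{parts}, we get
\begin{equation}
\label{weakN}
\<G_0,u_0\>_{W^N}\;+\;\int_0^T\<\partial_tG_t,u^N_t\>_{W^N}\,dt
\;=\;\frac 12\int_0^T\<\partial_xG_t,\partial_xu^N_t\>\,dt\;.
\end{equation}
This is \eqref{weak} with $W^N$ in place of $W$.

\subsection{Energy estimates}

\begin{lemma}
\label{energy}
Let $C_0=\Vert u_0\Vert^2_\infty W(\bb T)$. Then
$\int_0^T\Vert\partial_xu^N_t\Vert_2^2\,dt\le C_0$. Moreover, for
$0<s\le t$ and $x,y\in\bb T$,
\begin{equation*}
|u^N_t(x)-u^N_s(y)|\;\le\;\sqrt{C_0}\,
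\big\{s^{-1/2}\,|x-y|^{1/2}+s^{-3/2}\,(t-s)\big\}\;.
\end{equation*}
\end{lemma}

\begin{proof}
The operator $-N\mc L_N$ is symmetric and nonnegative in $L^2(W^N)$. Let
$\lambda_k$ be its eigenvalues, and let $c_k$ be the coefficients of
$u_0$ in an orthonormal basis of eigenfunctions. Then
$\sum_kc_k^2\le C_0$. By \eqref{parts} with $H=f$,
\begin{equation*}
\Vert\partial_xu^N_t\Vert_2^2=\sum_k2\lambda_ke^{-2\lambda_kt}c_k^2\;,
\qquad
\Vert\partial_x\partial_tu^N_t\Vert_2^2
=\sum_k2\lambda_k^3e^{-2\lambda_kt}c_k^2\;.
\end{equation*}
The first claim follows by integrating the first identity. As
$2re^{-2r}\le1$ and $2r^3e^{-2r}\le1$ for $r\ge0$, the two sums are at
most $C_0/t$ and $C_0/t^3$, respectively.

By Schwarz inequality, $|u^N_t(x)-u^N_t(y)|^2\le C_0|x-y|/t$. By
\eqref{parts} with $H=1$, the continuous function $\partial_tu^N_t$ has
integral zero with respect to $W^N$, so it vanishes at some point.
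Therefore
$\Vert\partial_tu^N_t\Vert_\infty\le
\Vert\partial_x\partial_tu^N_t\Vert_2\le\sqrt{C_0}\,t^{-3/2}$. These two
bounds give the second claim.
\end{proof}

\subsection{Passage to the limit}

\begin{proof}[Proof of Theorem \ref{thm1}]
By Lemma \ref{energy} and the Arzel\`a--Ascoli theorem, every
subsequence of $u^N$ has a further subsequence which converges,
uniformly on compact subsets of $(0,T]\times\bb T$, to a bounded
continuous function $u$. Put $u(0,\cdot)=u_0$. Since $W^N\to W$ weakly,
along this subsequence
\begin{equation}
\label{means}
\<H,u^N_t\>_{W^N}\;\longrightarrow\;\<H,u_t\>_W
\qquad\text{for all } 0\le t\le T\,,\; H\in C(\bb T)\;.
\end{equation}
The derivatives $\partial_xu^N$ are bounded in $L^2([0,T]\times\bb T)$.
Hence $u$ belongs to $L^2([0,T];\mc H_1)$, and $\partial_xu^N$ converges
weakly to $\partial_xu$ along the subsequence.

We can now take limits in \eqref{weakN}. On the right we use this weak
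convergence, and on the left we use \eqref{means} and dominated
convergence. It follows that $u$ is a weak solution.

By Proposition \ref{unique} below, any weak solution agrees with $u$ at
almost all times. In particular two limit points, being continuous,
agree on $(0,T]\times\bb T$. Thus \eqref{means} holds along the whole
sequence. By Lemma \ref{poisson}, the mean of $\<\pi^N_t,H\>$ converges
to $\<H,u_t\>_W$, and its variance is at most
$N^{-\gamma}\Vert H\Vert_\infty^2\Vert u_0\Vert_\infty W(\bb T)$.
\end{proof}

\section{Uniqueness of weak solutions}
\label{sec4}

\begin{proposition}
\label{unique}
Two weak solutions of \eqref{pde} coincide at almost all times.
\end{proposition}

\begin{proof}
Let $v$ be their difference, and let $V_t=\int_0^tv_s\,ds\in\mc H_1$.
Take $G_t(x)=-H(x)\int_t^T\psi(s)\,ds$ in \eqref{weak}, with $H$ and
$\psi$ smooth. By Fubini's theorem,
\begin{equation*}
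\int_0^T\psi(t)\,\Big\{\<H,v_t\>_W
+\frac 12\,\<\partial_xH,\partial_xV_t\>\Big\}\,dt\;=\;0\;.
\end{equation*}
Since $\psi$ is arbitrary, the expression in braces vanishes for almost
all $t$. This expression is continuous in $H\in\mc H_1$. Letting $H$ run
over a countable dense set of smooth functions, we see that for almost
all $t$ it vanishes for every $H\in\mc H_1$. Choose $H=v_t$ and
integrate in time:
\begin{equation*}
\int_0^T\<v_t,v_t\>_W\,dt
\;=\;-\frac 12\int_0^T\<\partial_xv_t,\partial_xV_t\>\,dt
\;=\;-\frac 14\,\Vert\partial_xV_T\Vert_2^2\;\le\;0\;.
\end{equation*}
So, for almost all $t$, the continuous function $v_t$ vanishes
$W$-almost everywhere. As $W$ has full support, it vanishes identically.
\end{proof}

\section{Atomic traps in dimension $d\ge2$}
\label{sec5}

We now prove Theorems \ref{thm2} and \ref{thm3}. In this section $C$
denotes a constant which depends only on $d$ and may change from line to
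line. Distances on $\bb T^d$ are measured in the maximum norm.

\subsection{The Green function of the torus}

Let $\phi(\xi)=(2/d)\sum_{j}\sin^2(\pi\xi_j)$. On $[-1/2,1/2]^d$,
\begin{equation}
\label{symbol}
\phi(\xi)\;\ge\;\frac 8d\,|\xi|^2\;,\qquad
\Big|\phi(\xi)-\frac{2\pi^2}d\,|\xi|^2\Big|\;\le\;C\,|\xi|^4\;.
\end{equation}
Represent each $k\in\bb T^d_N$ by a point of $(-N/2,N/2]^d$. Set
$a(0)=0$ and $a(k)=1/\phi(k/N)$ for $k\neq0$, so that
$a(k)\le CN^2/|k|^2$. Define
\begin{equation*}
g_N(x)\;=\;\frac 1{N^d}\sum_{k\in\bb T^d_N}a(k)\,e^{2\pi ik\cdot x/N}\;.
\end{equation*}
Since $a$ is even and nonnegative, $g_N$ is real and $|g_N|\le g_N(0)$.
The function $x\mapsto e^{2\pi ik\cdot x/N}$ is an eigenfunction of
$-\mc D_N$ with eigenvalue $\phi(k/N)$. Therefore
$-\mc D_Ng_N=\mb 1_{\{0\}}-N^{-d}$. It follows that, whenever
$\sum_yh(y)W^N_y=0$,
\begin{equation}
\label{green}
(\mc G_Nh)(x)\;:=\;\frac 1{\theta_N}\sum_{y\in\bb T^d_N}
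g_N(x-y)\,h(y)\,W^N_y
\quad\text{solves}\quad\theta_N\mc L_N\,\mc G_Nh\;=\;-h\;.
\end{equation}

The following classical asymptotics (cf.\ \cite{spi}) are all we need to
know about the geometry of the torus.

\begin{lemma}
\label{asymp}
As $N\uparrow\infty$, $g_N(0)/\theta_N\to\kappa$. For every $\delta>0$,
$g_N(x)/\theta_N\to0$ uniformly over the sites $x$ such that $x/N$ is at
distance at least $\delta$ from the origin.
\end{lemma}

\begin{proof}
If $d=2$, \eqref{symbol} shows that $1/\phi(\xi)-1/(\pi^2|\xi|^2)$ is
bounded. Hence
\begin{equation*}
g_N(0)\;=\;\frac 1{\pi^2}\sum_{k\neq0}\frac 1{|k|^2}+O(1)
\;=\;\frac 2\pi\,\log N+O(1)\;.
\end{equation*}
If $d\ge3$, $g_N(0)$ is a Riemann sum for $\int_{\bb T^d}d\xi/\phi(\xi)$.
It converges to this integral, because the terms with
$|k|\le\epsilon N$ contribute at most $C\epsilon^{d-2}$. A step of the
simple random walk $S_n$ on $\bb Z^d$ has Fourier transform $1-\phi$.
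So, for $0<s<1$,
\begin{equation*}
\sum_{n\ge0}s^n\,P[S_n=0]\;=\;\int_{\bb T^d}\frac{d\xi}{1-s+s\phi(\xi)}\;\cdot
\end{equation*}
Letting $s\uparrow1$, we find that $\int d\xi/\phi(\xi)$ is the mean
number of visits to the origin, which is $1/v_d$.

For the second claim we may assume, by symmetry, that $x_1/N$ is at
distance at least $\delta$ from $\bb Z$. Then
$|1-e^{2\pi ix_1/N}|\ge4\delta$. With $e_1=(1,0,\dots,0)$,
\begin{equation*}
\big(1-e^{2\pi ix_1/N}\big)\,g_N(x)
\;=\;\frac 1{N^d}\sum_k[a(k)-a(k-e_1)]\,e^{2\pi ik\cdot x/N}\;.
\end{equation*}
Write $k=(k_1,k')$. For $k'\ne0$, $a(k_1,k')$ decreases with $|k_1|$,
so its total variation around the cycle $k_1\in\bb Z/N\bb Z$ is at most
$2a(0,k')$. For $k'=0$ the same monotonicity holds away from $k_1=0$,
and the total variation is at most $4a(e_1)$. Consequently,
\begin{equation*}
4\delta\,|g_N(x)|\;\le\;CN^{2-d}\Big\{1+\sum_{k'\neq0}\frac 1{|k'|^2}\Big\}
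\;\le\;CN^{2-d}\sum_{r=1}^Nr^{d-4}\;.
\end{equation*}
The right-hand side is bounded if $d=2$, and it is $O(N^{-1}\log N)$ if
$d\ge3$. In both cases it is $o(\theta_N)$.
\end{proof}

\subsection{The deep traps}

\begin{lemma}
\label{traps}
For all $M\le N^d$, $\sum_{x\in\Delta_{N,M}}W^N_x\le R_M$. For fixed
$M$, $W^N_{x^N_j}\to\hat w_j$ for each $j\le M$, and there is $\delta>0$
such that, for large $N$, the points $x^N_1/N,\dots,x^N_M/N$ are at
mutual distances at least $\delta$.
\end{lemma}

\begin{proof}
The atoms $\hat x_1,\dots,\hat x_M$ lie in at most $M$ cubes. The $M$
heaviest cubes therefore carry mass at least
$\hat w_1+\dots+\hat w_M$, which is the first claim.

Take $L\ge M$ with $R_L<\hat w_M$. For large $N$, the atoms
$\hat x_1,\dots,\hat x_L$ lie in distinct cubes, whose mutual distances
are bounded below uniformly in $N$. The cube containing $\hat x_i$,
$i\le L$, has mass in $[\hat w_i,\hat w_i+R_L]$. Any other cube has mass
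at most $R_L<\hat w_M$. So the $M$ heaviest cubes are among these $L$
cubes, and $\hat w_j\le W^N_{x^N_j}\le\hat w_j+R_L$ for $j\le M$. Since
$L$ can be taken arbitrarily large, the lemma is proved.
\end{proof}

\subsection{Metastability}

Let $\mf L_{N,M}$ be the generator of $X^{N,M}$, viewed as an
$M\times M$ matrix.

\begin{proposition}
\label{rates}
For fixed $M$, $\mf L_{N,M}\to\mf L_M$ as $N\uparrow\infty$.
\end{proposition}

\begin{proof}
Write $A=A^N_M$, and let $H_A$ be the first time $t\ge0$ at which
$X^N_t\in A$. From $x\in A$ the walk jumps at rate $\theta_N/W^N_x$ to a
uniformly chosen neighbor, and its trace resumes at the point where the
walk next enters $A$. The generator of the trace thus maps a function
$F$ to
\begin{equation*}
\frac{\theta_N}{2d\,W^N_x}\sum_{z\sim x}
\big\{\bb E^N_z\big[F(X^N_{H_A})\big]-F(x)\big\}\;,\qquad x\in A\;.
\end{equation*}
Suppose that $F$ is defined on the whole torus and that $\mc L_NF=0$
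outside $A$. By optional stopping, $\bb E^N_z[F(X^N_{H_A})]=F(z)$. The
displayed expression is then equal to $\theta_N(\mc L_NF)(x)$.

Given $f:\{1,\dots,M\}\to\bb R$, let $\bar f=M^{-1}\sum_jf(j)$. Define
\begin{equation*}
h(x^N_j)\;=\;\frac{f(j)-\bar f}{\kappa\,W^N_{x^N_j}}\quad(j\le M)\;,
\qquad h\;=\;0\quad\text{outside } A\;.
\end{equation*}
Then $\sum_yh(y)W^N_y=0$. By \eqref{green}, the function
$F=\bar f+\mc G_Nh$ satisfies $\theta_N\mc L_NF=-h$, which vanishes
outside $A$. The values of $F$ on $A$ are
\begin{equation*}
(B_Nf)(i)\;:=\;F(x^N_i)\;=\;\bar f+\sum_{j=1}^M
\frac{g_N(x^N_i-x^N_j)}{\kappa\,\theta_N}\,[f(j)-\bar f]\;.
\end{equation*}
By Lemmas \ref{asymp} and \ref{traps}, the matrix $B_N$ converges to the
identity. By the first paragraph and Lemma \ref{traps},
\begin{equation*}
(\mf L_{N,M}B_Nf)(i)\;=\;\frac{\bar f-f(i)}{\kappa\,W^N_{x^N_i}}
\;\longrightarrow\;(\mf L_Mf)(i)\;.
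\end{equation*}
Hence $B_N$ is invertible for large $N$, and
$\mf L_{N,M}=(\mf L_{N,M}B_N)B_N^{-1}\to\mf L_M$.
\end{proof}

\begin{proposition}
\label{time}
Let $B\subset\bb T^d_N$ and $m=\sum_{y\in B}W^N_y$. For every
$x\in\bb T^d_N$,
\begin{equation*}
\bb E^N_x\big[\mc T^B_N(T)\big]\;\le\;
\Big(\frac{4g_N(0)}{\theta_N}+\frac T{W(\bb T^d)}\Big)\,m\;.
\end{equation*}
\end{proposition}

\begin{proof}
Let $h=\mb 1_B-m/W(\bb T^d)$. Then $\sum_yh(y)W^N_y=0$ and
$\sum_y|h(y)|W^N_y\le2m$. Since $|g_N|\le g_N(0)$, the function
$F=\mc G_Nh$ is bounded in absolute value by $2m\,g_N(0)/\theta_N$. By
\eqref{green} and Dynkin's formula,
\begin{equation*}
\bb E^N_x\big[\mc T^B_N(T)\big]-\frac{Tm}{W(\bb T^d)}
\;=\;\bb E^N_x\Big[\int_0^Th(X^N_s)\,ds\Big]
\;=\;F(x)-\bb E^N_x\big[F(X^N_T)\big]\;.
\end{equation*}
The right-hand side is at most $2\Vert F\Vert_\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
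Couple $X^{N,M}$ and $Z^M$ so that, while they agree, they make each
jump together at the smaller of the two rates. They separate before time
$T$ with probability at most
\begin{equation*}
T\,\max_i\sum_{k\ne i}\big|\mf L_{N,M}(i,k)-\mf L_M(i,k)\big|\;,
\end{equation*}
which tends to $0$ by Proposition \ref{rates}. Inequality
\eqref{outside} is Proposition \ref{time} with $B=\Delta_{N,M}$,
combined with Lemma \ref{traps}. The constant is
$C_d=4\sup_{N\ge3}g_N(0)/\theta_N$, which is finite by Lemma
\ref{asymp}.
\end{proof}

\subsection{The $K$-process}
\label{secK}

We recall the construction of \cite[Section 3]{fm}. For each $i\ge1$,
let $\{\sigma_{i,n}:n\ge1\}$ be the points of a rate one Poisson
process. Let $\mf e_0$ and $\mf e_{i,n}$ be mean one exponential
variables, all these objects being independent. Fix a starting point
$j\in\bb N$. For $j\le M\le\infty$, set
\begin{equation*}
\Gamma_M(s)\;=\;\kappa\hat w_j\,\mf e_0\;+\;\sum_{i\le M}\;
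\sum_{n:\,\sigma_{i,n}\le s}\kappa\hat w_i\,\mf e_{i,n}\;,
\end{equation*}
which has finite mean. Let $Z^M$ be equal to $j$ on $[0,\Gamma_M(0))$,
to $i$ on each interval
$[\Gamma_M(\sigma_{i,n}-),\Gamma_M(\sigma_{i,n}))$ with $i\le M$, and to
$\infty$ at all other times. For finite $M$ this is the chain with
generator $\mf L_M$. For $M=\infty$ it is, by definition, the
$K$-process. The next statement is \cite[Lemma 3.11]{fm}, and we follow
the proof given there.

\begin{lemma}
\label{FM}
Almost surely, $Z^M\to Z^\infty$ in $D([0,T],\overline{\bb N})$ as
$M\uparrow\infty$.
\end{lemma}

\begin{proof}
Fix $m\ge j$, and let $s_1<s_2<\cdots$ be the points $\sigma_{i,n}$ with
$i\le m$. For $M\ge m$, denote by $t^M_1\le t^M_2\le\cdots$ the times
$\Gamma_M(0)$, $\Gamma_M(s_1-)$, $\Gamma_M(s_1)$,
$\Gamma_M(s_2-),\dots$, at which sojourns of $Z^M$ in $\{1,\dots,m\}$
end or begin. Almost surely the times $t^\infty_k$ are distinct and tend
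to infinity. None of them equals $T$, because each is the sum of
$\kappa\hat w_j\mf e_0$ and an independent variable. Moreover
$t^M_k\to t^\infty_k$ for every $k$.

Hence, for large $M$, there is an increasing piecewise linear bijection
$\lambda_M$ of $[0,T]$ which sends each $t^M_k<T$ to $t^\infty_k$ and is
linear between these times. It tends uniformly to the identity. For each
$t$, the values $Z^M_t$ and $Z^\infty_{\lambda_M(t)}$ are either equal or
both larger than $m$. The Skorohod distance between $Z^M$ and $Z^\infty$
is thus at most $1/m$ in the limit, and $m$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
By Theorem \ref{thm2}, there are integers $N_1<N_2<\cdots$, with
$N_M\ge M$, such that for all $N\ge N_M$ and all starting points
$j\le M$, the laws of $X^{N,M}$ and $Z^M$ on $[0,T]$ are within $1/M$ in
total variation. For $N\ge N_1$, let $\ell^*_N=\max\{M:N_M\le N\}$, so
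that $\ell^*_N\uparrow\infty$.

If $\ell_N\le\ell^*_N$, then $N\ge N_{\ell_N}$. The laws of
$X^{N,\ell_N}$ and $Z^{\ell_N}$ are therefore within $1/\ell_N$. If also
$\ell_N\uparrow\infty$, Lemma \ref{FM} shows that $X^{N,\ell_N}$
converges in distribution to $Z^\infty$. The last assertion of the
theorem is \eqref{outside} with $M=\ell_N$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bl} J. Beltr\'an, C. Landim: Tunneling and metastability of
continuous time Markov chains. J. Stat. Phys. {\bf 140}, 1065--1114
(2010).

\bibitem{bc} G. Ben Arous, J. \v{C}ern\'y: Scaling limit for trap models
on $\bb Z^d$. Ann. Probab. {\bf 35}, 2356--2384 (2007).

\bibitem{cfs} A. Chiarini, S. Floreani, F. Sau: Fractional kinetics
equation from a Markovian system of interacting Bouchaud trap models.
arXiv:2302.10156.

\bibitem{chk} D. A. Croydon, B. M. Hambly, T. Kumagai: Time-changes of
stochastic processes associated with resistance forms. Electron. J.
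Probab. {\bf 22} (2017). arXiv:1609.02120.

\bibitem{eh} T. Ehnes, B. Hambly: An approximation of solutions to heat
equations defined by generalized measure theoretic Laplacians.
arXiv:2002.03697.

\bibitem{fin} L. R. G. Fontes, M. Isopi, C. M. Newman: Random walks with
strongly inhomogeneous rates and singular diffusions: convergence,
localization and aging in one dimension. Ann. Probab. {\bf 30}, 579--604
(2002).

\bibitem{fm} L. R. G. Fontes, P. Mathieu: $K$-processes, scaling limit
and aging for the trap model in the complete graph. Ann. Probab.
{\bf 36}, 1322--1358 (2008).

\bibitem{jlt} M. Jara, C. Landim, A. Teixeira: Quenched scaling limits
of trap models. Ann. Probab. {\bf 39}, 176--223 (2011). arXiv:0902.3334.

\bibitem{jlt2} M. Jara, C. Landim, A. Teixeira: Universality of trap
models in the ergodic time scale. Ann. Probab. {\bf 42}, 2497--2557
(2014). arXiv:1208.5675.

\bibitem{kig} J. Kigami: \emph{Analysis on Fractals}. Cambridge
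University Press, 2001.

\bibitem{kiml} S. Kim, J. Lee: Metastability of interacting stochastic
systems with countably many metastable states: beyond positive
recurrence. arXiv:2609.02331.

\bibitem{kl} C. Kipnis, C. Landim: \emph{Scaling Limits of Interacting
Particle Systems}. Springer, 1999.

\bibitem{lms} C. Landim, D. Marcondes, I. Seo: A resolvent approach to
metastability. arXiv:2102.00998.

\bibitem{seo} I. Seo: Analysis of metastable behavior via solutions of
Poisson equations. arXiv:1905.00743.

\bibitem{spi} F. Spitzer: \emph{Principles of Random Walk}, second
edition. Springer, 1976.

\bibitem{stone} C. Stone: Limit theorems for random walks, birth and
death processes, and diffusion processes. Illinois J. Math. {\bf 7},
638--660 (1963).

\end{thebibliography}

\end{document}
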